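\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\coset}[1]{\pi^{-1}(#1)}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title[Counting finite-order elements]{Counting finite-order elements in virtually nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dani computed the asymptotic density of finite-order elements in a virtually
nilpotent group, and gave a polynomial bound for the number of such elements in
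each coset of the nilpotent lattice. We prove both statements by a short count
along the lower central series. The only growth estimate we quote is the
Bass--Guivarc'h formula. The argument applies directly to every finitely
generated virtually nilpotent group, and it shows that Dani's exponent is exact
for each coset that contains an element of finite order.
\end{abstract}

\maketitle

\section{Introduction}

Choose an element at random from a large ball in a finitely generated group
$\G$. How likely is it to have finite order?

Given a finite generating set $S$, write $\ell(x)$ for the length of $x\in\G$ as
a word in $S\cup S^{-1}$. Put $B_S(r)=\{x\in\G : \ell(x)\le r\}$, and let
$E_S(r)$ consist of the elements of $B_S(r)$ whose order is finite. The question
asks for the \emph{asymptotic density}
\[
\mathcal F(\G,S)=\lim_{r\to\infty}\frac{|E_S(r)|}{|B_S(r)|}.
\]
For virtually nilpotent groups, Dani \cite{Dani} proved that the limit exists
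and found its value. The purpose of this paper is to give a simpler proof of her
theorem.

\subsection{Virtually nilpotent groups}
Dani's theorem is stated in the following setting. The group $\G$ is discrete and
cocompact in $\Isom G\le G\rtimes\Aut(G)$, where $G$ is a connected, simply
connected nilpotent Lie group with a left-invariant Riemannian metric. By a
theorem of Auslander \cite{Aus}, $\La=\G\cap G$ is a cocompact lattice in $G$ and
$F=\G/\La$ is finite. Write $\pi:\G\to F$ for the quotient map and
$\fg=\fg^1\supset\dots\supset\fg^{k+1}=0$ for the lower central series of the Lie
algebra of $G$. Sending $\pi(g,\alpha)$ to the derivative of $\alpha$ defines a
faithful representation $\rho:F\to\Aut(\fg)$.

\begin{thm}[Dani {\cite[Theorem 1.1]{Dani}}]\label{main}
In this setting, let $S$ be any finite generating set of $\G$. There is a constant
$c>0$ such that for all $A\in F$ and $r\ge1$,
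\begin{equation}\label{bound}
|\coset A\cap E_S(r)|\le c\,r^{d-p}.
\end{equation}
Here, with $\fh=\ker(\rho(A)-1)$,
\[
d=\sum_{i=1}^k i\dim(\fg^i/\fg^{i+1}),\qquad
p=\sum_{i=1}^k i\dim\bigl((\fh\cap\fg^i)/(\fh\cap\fg^{i+1})\bigr).
\]
Moreover, if exactly $m$ elements of $\rho(F)$ have no eigenvalue equal to $1$,
then
\begin{equation}\label{formula}
\mathcal F(\G,S)=\frac m{|F|}.
\end{equation}
\end{thm}

We prove it in a form that does not mention $G$. Let $\G$ be any finitely
generated group, and let $\La$ be a normal nilpotent subgroup of finite index,
possibly with torsion. Again write $\pi:\G\to F=\G/\La$. Let
$\La=\La^1\supset\dots\supset\La^{k+1}=1$ be the lower central series, and put
$L_i=\La^i/\La^{i+1}$. Since $\La$ acts trivially on $L_i$ by conjugation, each
$A\in F$ induces an automorphism $A_i$ of $L_i$. Set
\[
d=\sum_{i=1}^k i\rk L_i,\qquad p(A)=\sum_{i=1}^k i\rk\ker(A_i-1).
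\]

\begin{thm}\label{general}
For any such $\G$ and $\La$, and any finite generating set $S$ of $\G$, there is
a constant $c>0$ such that
\[
|\coset A\cap E_S(r)|\le c\,r^{d-p(A)}\quad\text{for all $A\in F$ and $r\ge1$.}
\]
Moreover, $\mathcal F(\G,S)=|\{A\in F: p(A)=0\}|\,/\,|F|$.
\end{thm}

The idea is to compare two finite-order elements of the same coset with each
other. If they agree modulo $\La^i$, then their difference in $L_i$ has a
nonzero multiple in the image of $A_i-1$. Inside a ball of radius $r$, each
independent direction in $L_i$ offers about $r^i$ choices. Multiplying over the
layers gives $r^{d-p(A)}$.

We keep Dani's plan of working one coset at a time. Her proof of \eqref{bound}
counts fixed sets of isometries of $G$. It uses the ball-box theorem, a calculus
of weight-preserving polynomial maps, a quantitative fixed point theorem, and
volume estimates for tubes around the fixed sets. Lemmas \ref{layer},
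\ref{count} and \ref{difference} below replace all of this. Her proof of
\eqref{formula} also uses Pansu's theorem \cite{Pansu} that $|B_S(r)|/r^d$
converges. We use instead the much easier fact, due to Colding--Minicozzi
\cite[Lemma 3.3]{CM} and Tessera \cite{Tes}, that spheres are negligible in a
doubling graph. A short version of their argument is included. Finally, no
structure theory is needed to pass to arbitrary virtually nilpotent groups.

Two later lines of work are close to this one. Martino, Tointon, Valiunas and
Ventura \cite[Theorem 1.13]{MTVV} used polynomial mappings to show that the
solution set of any equation over a finitely generated virtually nilpotent group
is a union of cosets and a negligible set. For the equation $x^n=1$ this gives
the dichotomy behind \eqref{formula}, but not the exponent in \eqref{bound}. In
virtually abelian groups, Dermenjian and Evetts \cite{DE} studied the growth of a
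single conjugacy class, and Dekimpe and Lathouwers \cite{DL} expressed its degree
through the ranks of the maps $A_1-1$. Their formula gives the exact exponent in
\eqref{bound} when $\La$ is free abelian.

Section \ref{facts} records the growth formula that we quote. Section
\ref{counting} contains the counting argument, which is applied to finite-order
elements in Section \ref{torsion}. Section \ref{density} shows that all cosets of
$\La$ have the same density. The two theorems are deduced in Section
\ref{finish}. Section \ref{examples}, which is not needed for their proofs, shows
that the exponent is exact and describes the densities that occur.

\section{Definitions and basic facts}\label{facts}

Until Section \ref{finish}, the groups $\G$ and $\La$ are as in Theorem
\ref{general}. The group $\La$ is finitely generated because it has finite index
in $\G$. Hence the $L_i$ are finitely generated abelian groups. We write them
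additively, and $\rk$ means torsion-free rank.

\begin{notation}
For functions of $r\ge1$, we write $f\prec g$ if $f\le Cg$ for a constant $C$
independent of $r$. We write $f\sim g$ if $f\prec g$ and $g\prec f$. The class in
$L_i$ of an element $z\in\La^i$ is denoted by $\bar z$.
\end{notation}

\begin{thm}[Bass \cite{Bass}, Guivarc'h \cite{Gui}]\label{BG}
Let $H$ be a finitely generated nilpotent group with lower central series
$(H^i)$. In any word metric on $H$, the number of elements in the ball of radius
$r$ is $\sim r^{\deg H}$, where $\deg H=\sum_i i\rk(H^i/H^{i+1})$.
\end{thm}

For a normal subgroup $N$ of $\La$, let $b_N(r)$ be the number of cosets of $N$
in $\La$ that meet $B_S(r)$. As $\La$ has finite index, the restriction of $\ell$
to $\La$ is within a constant factor of a word length on $\La$, and $\G$ and
$\La$ have the same growth (see \cite{Harpe}). So Theorem \ref{BG} gives
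\begin{equation}\label{growth}
b_N(r)\sim r^{\deg(\La/N)}\qquad\text{and}\qquad |B_S(r)|\sim r^d.
\end{equation}

\section{Counting along the lower central series}\label{counting}

We begin with a single layer. The next lemma is a counting form of the familiar
principle that $L_i$ is distorted with exponent $i$. It follows from the standard
inequality that compares the growth of a group with that of a subgroup and its
quotient (used, for instance, in \cite[Section 3]{LMTT}).

\begin{lem}\label{layer}
Let $U$ be a subgroup of $L_i$, and let $M(r)$ be the number of elements of $U$
that have a representative in $\La^i\cap B_S(r)$. Then $M(r)\prec r^{i\rk U}$.
\end{lem}

\begin{proof}
Let $N$ be the preimage of $U$ in $\La^i$. It is normal in $\La$, since $L_i$ is
central in $\La/\La^{i+1}$. The lower central factors of $\La/\La^{i+1}$ are
$L_1,\dots,L_i$, and those of $\La/N$ are $L_1,\dots,L_{i-1},L_i/U$. Hence
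\[
\deg(\La/\La^{i+1})-\deg(\La/N)=i\rk U.
\]
Choose a representative $x\in B_S(r)$ for each coset counted by $b_N(r)$, and a
representative $z\in N\cap B_S(r)$ for each element counted by $M(r)$. The
products $xz$ lie in $\La\cap B_S(2r)$. They are distinct modulo $\La^{i+1}$,
because $xzN$ determines $x$, and then $xz\La^{i+1}$ determines $z$. Therefore
\[
b_N(r)\,M(r)\le b_{\La^{i+1}}(2r),
\]
and the lemma follows from \eqref{growth}.
\end{proof}

\begin{lem}\label{count}
Let $X$ be a subset of a coset of $\La$, and let $U_i$ be a subgroup of $L_i$ for
$1\le i\le k$. Suppose that whenever $x,y\in X$ and $z=xy^{-1}\in\La^i$, we have
$\bar z\in U_i$. Then
\[
|X\cap B_S(r)|\prec r^{\sum_i i\rk U_i}.
\]
\end{lem}

\begin{proof}
Let $n_i(r)$ be the number of cosets of $\La^i$ that meet $X\cap B_S(r)$. Thus
$n_1(r)\le1$ and $n_{k+1}(r)=|X\cap B_S(r)|$. Consider one such coset $\La^iy$,
with $y\in X\cap B_S(r)$. Each $x\in X\cap B_S(r)$ in this coset has the form
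$zy$, with $z\in\La^i\cap B_S(2r)$ and $\bar z\in U_i$. The class $\bar z$
determines $\La^{i+1}x$. So Lemma \ref{layer} gives
\[
n_{i+1}(r)\prec r^{i\rk U_i}\,n_i(r).
\]
Now apply this for $i=1,\dots,k$ in turn.
\end{proof}

\section{Finite-order elements in a coset}\label{torsion}

Fix $A\in F$, and let $U_i$ be the subgroup of those $v\in L_i$ that have a
positive multiple in $(A_i-1)L_i$. By rank--nullity,
\begin{equation}\label{rank}
\rk U_i=\rk\bigl((A_i-1)L_i\bigr)=\rk L_i-\rk\ker(A_i-1).
\end{equation}

\begin{lem}\label{difference}
If $x,y\in\coset A$ have finite order and $z=xy^{-1}\in\La^i$, then
$\bar z\in U_i$.
\end{lem}

\begin{proof}
Choose $n\ge1$ with $x^n=y^n=1$. Then
\[
1=(zy)^ny^{-n}=z\,(yzy^{-1})\cdots(y^{n-1}zy^{1-n}).
\]
In $L_i$ this says that $\bar z+A_i\bar z+\dots+A_i^{n-1}\bar z=0$. Every term is
congruent to $\bar z$ modulo $(A_i-1)L_i$, so $n\bar z\in(A_i-1)L_i$.
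\end{proof}

\begin{cor}\label{upper}
We have $|\coset A\cap E_S(r)|\prec r^{d-p(A)}$.
\end{cor}

\begin{proof}
By Lemma \ref{difference}, the finite-order elements of $\coset A$ satisfy the
hypothesis of Lemma \ref{count}. By \eqref{rank}, $\sum_i i\rk U_i=d-p(A)$.
\end{proof}

When $p(A)=0$ this bound is no better than the growth of $\G$. The next lemma
explains why.

\begin{lem}\label{full}
If $p(A)=0$, then every element of $\coset A$ has finite order.
\end{lem}

\begin{proof}
Suppose that $x\in\coset A$ has infinite order. Then
$\langle x\rangle\cap\La\ne1$. Take the largest $i$ for which
$\langle x\rangle\cap\La^i$ contains an element $w\ne1$. No positive power of $w$
lies in $\La^{i+1}$, so $\bar w$ has infinite order in $L_i$. Since $x$ commutes
with $w$, we have $A_i\bar w=\bar w$. Hence $p(A)\ge i>0$.
\end{proof}

\section{The density of a coset}\label{density}

In this section $r$ is a positive integer and $\Sigma(r)=\{x\in\G:\ell(x)=r\}$.
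The following lemma is a weak form of the estimate in \cite{CM,Tes}. Its proof is
their comparison of annuli, with a double count in place of a covering argument.

\begin{lem}\label{spheres}
The ratio $|\Sigma(r)|/|B_S(r)|$ tends to $0$ as $r\to\infty$.
\end{lem}

\begin{proof}
By \eqref{growth}, there is a constant $D$ with $|B_S(3t)|\le D|B_S(t)|$ for all
$t\ge1$. For an integer $t$ with $1\le t\le r/3$, put
\[
R_t=\{y\in\G: r-3t\le\ell(y)\le r-t\}.
\]
Given $x\in\Sigma(r)$, go back $2t$ steps along a geodesic from $1$ to $x$. The
ball of radius $t$ about the point reached lies in $R_t$, and within distance
$3t$ of $x$. Counting the pairs $(x,y)\in\Sigma(r)\times R_t$ at distance at most
$3t$ in two ways, we find
\[
|\Sigma(r)|\,|B_S(t)|\le|R_t|\,|B_S(3t)|.
\]
Thus $|\Sigma(r)|\le D|R_t|$. If $r\ge4^j$, then $R_1,R_4,\dots,R_{4^{j-1}}$ are
disjoint subsets of $B_S(r)$, and so $j\,|\Sigma(r)|\le D|B_S(r)|$.
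\end{proof}

\begin{cor}\label{equi}
For every $A\in F$, the ratio $|\coset A\cap B_S(r)|/|B_S(r)|$ tends to $1/|F|$.
\end{cor}

\begin{proof}
Put $a_r(A)=|\coset A\cap B_S(r)|$. For $s\in S\cup S^{-1}$, right multiplication
by $s$ gives $a_{r-1}(A)\le a_r(A\pi(s))$, and hence
$a_r(A)\le a_r(A\pi(s))+|\Sigma(r)|$. Any element of $F$ can be reached from any
other in fewer than $|F|$ such steps. So the $|F|$ numbers $a_r(A)$, whose sum is
$|B_S(r)|$, differ from one another by at most $|F|\,|\Sigma(r)|$. Now use Lemma
\ref{spheres}.
\end{proof}

\section{Finishing the proof}\label{finish}

\begin{proof}[Proof of Theorem \ref{general}]
The inequality is Corollary \ref{upper}, and one constant serves for all $A$
because $F$ is finite. If $p(A)>0$, the inequality and \eqref{growth} show that
the finite-order elements of $\coset A$ have density $0$. If $p(A)=0$, they have
density $1/|F|$ by Lemma \ref{full} and Corollary \ref{equi}. Summing over $A$
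gives the formula.
\end{proof}

To obtain Theorem \ref{main}, it remains to check that the two definitions of $d$
and $p$ agree. This is a standard part of Malcev's correspondence. We derive it
from two basic facts about a connected, simply connected nilpotent Lie group $G$
with lower central series $(G^i)$; see \cite[Chapter II]{Rag}.
\begin{enumerate}
\item[(i)] The exponential map identifies $\fg^i/\fg^{i+1}$ with $G^i/G^{i+1}$.
On these quotients, group commutators correspond to Lie brackets.
\item[(ii)] For a cocompact lattice $\La$ in $G$, the Hirsch length
$\sum_i\rk L_i$ equals $\dim G$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
By (i), the inclusions $\La^i\subset G^i$ induce linear maps
\[
\phi_i:L_i\otimes\R\longrightarrow\fg^i/\fg^{i+1}.
\]
The map $\phi_1$ is onto because $\La$ is cocompact. If $\phi_1$ and $\phi_i$ are
onto, then so is $\phi_{i+1}$, because its image contains the brackets of their
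images. So all the $\phi_i$ are onto, and by (ii) they are isomorphisms. In
particular, the two values of $d$ agree.

Conjugation by $(g,\alpha)\in\coset A$ acts on $G$ by
$x\mapsto g\alpha(x)g^{-1}$, and inner automorphisms of $G$ act trivially on
$G^i/G^{i+1}$. Hence $\phi_i$ carries $A_i$ to the map induced by $\rho(A)$.
Suppose that this map fixes the class of $Y\in\fg^i$. Averaging $Y$ over the
finite group $\langle\rho(A)\rangle$ gives an element of $\fh\cap\fg^i$ in the
same class. Therefore
\[
\rk\ker(A_i-1)=\dim\bigl((\fh\cap\fg^i)/(\fh\cap\fg^{i+1})\bigr).
\]
Thus $p(A)=p$, and this number is zero exactly when $\fh=0$. Since $\rho$ is
faithful, \eqref{bound} and \eqref{formula} now follow from Theorem
\ref{general}.
\end{proof}

\section{Examples}\label{examples}

\subsection{The exact exponent}
We return to the setting of Theorem \ref{general}. Applied to a centraliser,
Lemma \ref{count} gives a lower bound that matches Corollary \ref{upper}.

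\begin{prop}\label{sharp}
If $\coset A$ contains an element $y$ of finite order, then there is $c'>0$ such
that $|\coset A\cap E_S(r)|\ge c'r^{d-p(A)}$ for all large $r$.
\end{prop}

\begin{proof}
Let $Z$ be the centraliser of $y$ in $\La$. If $z\in Z\cap\La^i$, then
$\bar z\in\ker(A_i-1)$. So $|Z\cap B_S(r)|\prec r^{p(A)}$ by Lemma \ref{count}.
The map $g\mapsto gyg^{-1}$ sends $\La\cap B_S(r)$ into
$\coset A\cap E_S(2r+\ell(y))$. Its domain has $\sim r^d$ elements by
\eqref{growth}, and each fibre has at most $|Z\cap B_S(2r)|$ elements.
\end{proof}

For instance, let $\La$ be the integer Heisenberg group on generators $a,b$, so
that $d=4$. Let $\G=\La\rtimes\langle A\rangle$, where $A$ is an automorphism of
order $2$. If $A$ inverts both generators, then it fixes $[a,b]$, and the number
of finite-order elements of length at most $r$ is $\sim r^2$. If $A$ fixes $a$
and inverts $b$, then it inverts $[a,b]$, and the number is $\sim r^3$.

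\subsection{The possible densities}
If $\G$ is infinite, then $p(1)=d>0$, so $\mathcal F(\G,S)$ is a rational number
in $[0,1)$. Dani also showed that crystallographic groups realise all these
numbers \cite[Theorem 1.2]{Dani}. For completeness we recall her construction.
The group $\Z$ has density $0$. Given integers $1\le u<v$, let $\zeta_j$ be a
primitive $j$th root of unity, and put
\[
\La=\bigoplus_{j=u+1}^v\Z[\zeta_j],\qquad
F=\prod_{j=u+1}^v\langle\zeta_j\rangle,\qquad \G=\La\rtimes F,
\]
where $F$ acts by coordinatewise multiplication. The action is faithful, so $\G$
is crystallographic. An element of $F$ fixes no nonzero vector exactly when none
of its coordinates is $1$. Theorem \ref{general} therefore gives
\[
\mathcal F(\G,S)=\prod_{j=u+1}^v\frac{j-1}{j}=\frac uv.
\]

\end{document}
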